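\documentclass[reqno]{amsart}
\usepackage[left=3.2cm, right=3.2cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\L{\mathcal{L}}
\def\C{\mathcal{C}}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Extremizers on low-dimensional hyperboloids]{A short approach to extremizers on low-dimensional hyperboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carneiro, Oliveira e Silva and Sousa determined the optimal constant in the $L^2\to L^6$ Fourier extension inequality on the hyperbola and showed that it is not attained. They also proved that extremizers exist for every non-endpoint exponent on the hyperboloids of dimensions one and two. We deduce both theorems from one elementary weighted inequality. The proof treats the two dimensions together and needs no decomposition into caps, no bilinear estimates and no special functions.
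\end{abstract}

\maketitle

\section{Introduction}

Strichartz estimates for the Klein--Gordon equation can be read as Fourier extension estimates for the hyperboloid. Since this surface is not compact, a sequence of near-extremizers might spread its mass so thinly that no symmetry of the problem recovers a nonzero limit. Excluding this behaviour is the main difficulty in the search for extremizers. In this note we show that, in low dimensions, it is excluded by a simple averaging argument.

Let $d\in\{1,2\}$ and $\jp{y}=\sqrt{1+|y|^2}$. We consider the hyperboloid and its Lorentz invariant measure,
\[
\H^d=\{u=(y,\jp{y}):y\in\R^d\},\qquad \d\sigma(u)=\frac{\d y}{\jp{y}},
\]
and the extension operator
\[
Tf(z)=\int_{\H^d}e^{iz\cdot u}f(u)\,\d\sigma(u),\qquad z=(x,t)\in\R^d\times\R.
\]
By a theorem of Strichartz \cite{St77}, $T$ extends from $L^1\cap L^2(\H^d)$ to an operator satisfying
\begin{equation}\label{Ext}
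\|Tf\|_{L^p(\R^{d+1})}\leq{\bf H}_{d,p}\|f\|_{L^2(\H^d)}
\quad\text{for}\quad
\begin{cases}6\leq p<\infty,&d=1,\\ 4\leq p\leq6,&d=2.\end{cases}
\end{equation}
Here ${\bf H}_{d,p}\in(0,\infty)$ stands for the optimal constant. An \emph{extremizer} is a nonzero $f$ for which \eqref{Ext} is an equality. An \emph{extremizing sequence} is a sequence of unit vectors $f_k\in L^2(\H^d)$ with $\|Tf_k\|_{L^p}\to{\bf H}_{d,p}$.

Quilodr\'an \cite{Qu15} found ${\bf H}_{2,4}$ and ${\bf H}_{2,6}$, and proved that neither is attained. The two theorems below answer questions from his paper. They are the main results of Carneiro, Oliveira e Silva and Sousa \cite{COSS19}, and our purpose is to give them a shorter proof.

\begin{theorem}\label{Thm1}
One has ${\bf H}_{1,6}=3^{-\frac1{12}}(2\pi)^{\frac12}$, and \eqref{Ext} has no extremizer when $(d,p)=(1,6)$.
\end{theorem}

\begin{theorem}\label{Thm2}
Suppose that $d=1$ and $6<p<\infty$, or that $d=2$ and $4<p<6$. Then \eqref{Ext} has an extremizer. Moreover, after Lorentz transformations and modulations, every extremizing sequence has a subsequence converging to an extremizer in $L^2(\H^d)$.
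\end{theorem}

Write the lower endpoint in \eqref{Ext} as $2n$, so that $(d,n)$ is $(1,3)$ or $(2,2)$, and set
\begin{equation}\label{DefA}
A=(2\pi)^{d+2}n^{-\frac d2},\qquad \phi(s)=\frac{n}{\sqrt{n^2-2+2s}}\quad(s\geq1).
\end{equation}
We shall see that every unit vector $f\in L^2(\H^d)$ admits a Lorentz transformation $L$ such that
\begin{equation}\label{Key}
\|Tf\|_{L^{2n}(\R^{d+1})}^{2n}\leq A\int_{\H^d}\phi(\jp{y})\,|f\circ L|^2\,\d\sigma.
\end{equation}
The weight $\phi$ decreases strictly from $\phi(1)=1$ to $0$. Its strict maximum at the vertex prevents endpoint extremizers from existing, and its decay prevents extremizing sequences from spreading out. Apart from textbook analysis, the only results that we quote are \eqref{Ext} and the Br\'ezis--Lieb lemma.

\subsection*{Historical remarks}
In \cite{COSS19}, Theorem \ref{Thm1} comes from a recursion leading to an elliptic integral for $\sigma*\sigma*\sigma$, together with the asymptotics of a Bessel function. Theorem \ref{Thm2} rests there on a tessellation of $\H^d$ into caps, whose interactions are estimated separately in each dimension. This is done with the Hausdorff--Young and Hardy--Littlewood--Sobolev inequalities when $d=1$, and with a summation over dyadic radii and angles when $d=2$. The survey \cite{NOST22} also follows the route through caps. Inequality \eqref{Key} takes the place of all these estimates. For $d\geq3$, non-endpoint extremizers were obtained in \cite{COSSS21} by means of bilinear restriction theory; our argument does not cover that case.

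Several of our ingredients are borrowed. The use of the Cauchy--Schwarz inequality on convolution measures, with exponentials as cases of equality, is due to Foschi \cite{Fo07}, and the inequality in Lemma \ref{CS} is \cite[Lemma 4.4]{Qu15}. Combined with the decay of $\sigma*\sigma$, it is also the starting point of the two-dimensional cap estimate in \cite{COSS19}. Polar coordinate formulas for $n$-fold convolutions on convex hypersurfaces appear in work of Oliveira e Silva and Quilodr\'an \cite[Proposition 2.1 and Remark 2.3]{OSQ20}. The passage from a cap with positive mass to an extremizer follows Fanelli, Vega and Visciglia \cite{FVV11,FVV12}, as adapted in \cite[Proposition 2.1]{Qu15} and \cite[\S 6]{COSS19}; we include a condensed proof. What we add is the bound \eqref{wBounds}, obtained in both dimensions at once, and the observation that one may average over the centre of the Lorentz transformation instead of summing over caps.

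\subsection*{Structure of the paper}
After recalling the symmetries in \S\ref{sec:Lorentz}, we prove \eqref{Key} in \S\ref{sec:Conv} and Theorem \ref{Thm1} in \S\ref{sec:Endpoint}. The proof of Theorem \ref{Thm2} occupies \S\ref{sec:Cap} and \S\ref{sec:CC}.

\subsection*{Notation}
We write $\|f\|$ for the norm in $L^2(\H^d)$, and $\|F\|_p$ for the norm in $L^p(\R^{d+1})$. For $R>1$, the cap $\C_R=\{u\in\H^d:\jp{y}\leq R\}$ has finite positive measure. We denote its indicator function by $\one_R$.

\section{Lorentz invariance}\label{sec:Lorentz}

Let $[(\xi,\tau),(\xi',\tau')]=\tau\tau'-\xi\cdot\xi'$, and let $\L^+$ be the group of linear maps of $\R^{d+1}$ that preserve both this form and $\H^d$. Each $L\in\L^+$ has $|\det L|=1$ and preserves $\sigma$. A point $\zeta=(\xi,\tau)$ with $\tau>|\xi|$ has \emph{mass} $m(\zeta)=[\zeta,\zeta]^{1/2}$, and a boost followed by a rotation carries $(0,m(\zeta))$ to $\zeta$. In particular, $\L^+$ acts transitively on $\H^d$.

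For $L\in\L^+$ and $z_0\in\R^{d+1}$ we have
\[
T(f\circ L)(z)=Tf\big((L^{-1})^{\top}z\big),\qquad T(e^{iz_0\cdot u}f)(z)=Tf(z+z_0).
\]
Hence Lorentz transformations and modulations preserve $\|f\|$ and $\|Tf\|_p$.

The Cauchy--Schwarz inequality for the vectors $(1,y)$ and $(1,y')$ shows that $[u,u']\geq1$ for $u,u'\in\H^d$, with equality only if $u=u'$. Therefore, for $u_1,\ldots,u_n\in\H^d$,
\begin{equation}\label{Mass}
m(u_1+\cdots+u_n)^2=\sum_{i,j}[u_i,u_j]\geq n^2-2+2[u_1,u_2],
\end{equation}
and this mass exceeds $n$ unless all the $u_j$ coincide.

\section{Convolutions}\label{sec:Conv}

The two cases $(d,n)=(1,3)$ and $(2,2)$ have in common that $d(n-1)=2$. This allows us to write the $n$-fold convolution $\sigma^{*n}$ as an average over a circle.

\begin{lemma}\label{Density}
The measure $\sigma^{*n}$ is carried by $\mathcal P=\{(\xi,\tau):\tau>\sqrt{n^2+|\xi|^2}\}$. There it has a density of the form $2\pi n^{-d/2}\,w(m(\zeta))$, where
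\begin{equation}\label{wBounds}
(m-n+1)^{1-n}\leq w(m)\leq\frac nm\qquad(m>n).
\end{equation}
\end{lemma}

\begin{proof}
The measure $\sigma^{*n}$ is the image of $\sigma^{\otimes n}$ under $S(u_1,\ldots,u_n)=u_1+\cdots+u_n$. Off the diagonal, which is a null set, $S$ is a proper submersion into $\mathcal P$. Indeed, distinct points of $\H^d$ have distinct tangent hyperplanes, and the last coordinate of $S$ bounds every $u_j$. So $\sigma^{*n}$ has a continuous density on $\mathcal P$, given by integration over the fibres of $S$. By Lorentz invariance this density depends only on the mass, and it suffices to compute
\[
\sigma^{*n}(0,m)=\int_{(\R^d)^n}\delta\Big(\sum_j y_j\Big)\,\delta\Big(m-\sum_j\jp{y_j}\Big)\prod_j\frac{\d y_j}{\jp{y_j}}.
\]
The first delta is $n^{-d/2}$ times area measure on the two-dimensional subspace $\{\sum_jy_j=0\}$ of $(\R^d)^n$. In this plane we use polar coordinates $y_j=r\omega_j$, where $\omega=(\omega_1,\ldots,\omega_n)$ runs over the unit circle $\Gamma$ and the area element is $r\,\d r\,\d\omega$. Along each ray, $\sum_j\jp{y_j}$ increases from $n$ to $\infty$, with derivative $r\sum_i|\omega_i|^2/\jp{y_i}$. The factors of $r$ cancel, and we obtain $\sigma^{*n}(0,m)=2\pi n^{-d/2}w(m)$ with
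\[
w(m)=\frac1{2\pi}\int_\Gamma\Big(\sum_i|\omega_i|^2\prod_{j\neq i}\jp{y_j}\Big)^{-1}\d\omega,
\]
where $(y_1,\ldots,y_n)$ is the point of the ray at which $\sum_j\jp{y_j}=m$.

Since $\sum_i|\omega_i|^2=1$, it remains to check that each product $\prod_{j\neq i}\jp{y_j}$ lies between $m/n$ and $(m-n+1)^{n-1}$. The upper bound holds because every $\jp{y_j}$ is at least $1$, hence at most $m-n+1$. For the lower bound, $\sum_jy_j=0$ gives $|y_i|^2\leq(n-1)\sum_{j\neq i}|y_j|^2$, and so
\[
m^2\leq n\sum_j\jp{y_j}^2\leq n^2\Big(1+\sum_{j\neq i}|y_j|^2\Big)\leq n^2\prod_{j\neq i}\jp{y_j}^2.\qedhere
\]
\end{proof}

\begin{lemma}[cf. \cite{Fo07,Qu15}]\label{CS}
Let $\|f\|=1$, and let $\mu$ be the probability measure $|f|^2\sigma$. Then
\begin{equation}\label{CSineq}
\|Tf\|_{2n}^{2n}\leq A\int_{(\H^d)^n}w\big(m(u_1+\cdots+u_n)\big)\,\d\mu(u_1)\cdots\d\mu(u_n).
\end{equation}
Equality holds if $f$ is a multiple of $e^{-a\jp{y}}$ with $a>0$.
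\end{lemma}

\begin{proof}
As $w$ is bounded, both sides are continuous in $f\in L^2(\H^d)$, so we may assume that $f\in L^1(\H^d)$. For almost every $\zeta$, the density $(f\sigma)^{*n}(\zeta)$ is the integral of $f(u_1)\cdots f(u_n)$ over the fibre $S^{-1}(\zeta)$, against a measure of total mass $\sigma^{*n}(\zeta)$. By the Cauchy--Schwarz inequality,
\[
|(f\sigma)^{*n}(\zeta)|^2\leq\sigma^{*n}(\zeta)\,\mu^{*n}(\zeta).
\]
This is an equality for the stated exponentials, because the product is then constant on each fibre. Now integrate in $\zeta$, and use Lemma \ref{Density} and Plancherel's identity $\|Tf\|_{2n}^{2n}=(2\pi)^{d+1}\|(f\sigma)^{*n}\|_2^2$.
\end{proof}

\begin{proposition}\label{KeyProp}
If $\|f\|=1$, then \eqref{Key} holds for some $L\in\L^+$.
\end{proposition}

\begin{proof}
By \eqref{wBounds} and \eqref{Mass}, the integrand in \eqref{CSineq} is at most $\phi([u_1,u_2])$. Since $\mu$ is a probability measure, there is a point $v\in\H^d$ such that
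\[
\|Tf\|_{2n}^{2n}\leq A\iint\phi([u_1,u_2])\,\d\mu(u_1)\,\d\mu(u_2)\leq A\int\phi([u,v])\,|f(u)|^2\,\d\sigma(u).
\]
Choose $L\in\L^+$ with $L(0,1)=v$, and replace $u$ by $Lu$ in the last integral. As $[Lu,v]=[u,(0,1)]=\jp{y}$, this gives \eqref{Key}.
\end{proof}

\section{Nonexistence of extremizers at the lower endpoint}\label{sec:Endpoint}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Since $\phi(\jp{y})<1$ for $y\neq0$, Proposition \ref{KeyProp} shows that $\|Tf\|_{2n}^{2n}<A$ for every unit vector $f$. We claim that $A$ is nevertheless the supremum.

Let $f_a$ be the normalization of $e^{-a\jp{y}}$ in $L^2(\H^d)$, and let $\mu_a=f_a^2\sigma$. Fix $R>1$. We have $\|e^{-a\jp{y}}\|^2\geq e^{-2aR}\sigma(\C_R)$, so dominated convergence gives
\[
\mu_a(\H^d\setminus\C_R)\leq\frac1{\sigma(\C_R)}\int_{\{\jp{y}>R\}}e^{-2a(\jp{y}-R)}\,\d\sigma\to0\quad\text{as }a\to\infty.
\]
If $u_1,\ldots,u_n\in\C_R$, then $m(u_1+\cdots+u_n)\leq nR$. The case of equality in Lemma \ref{CS} and the lower bound in \eqref{wBounds} therefore yield
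\[
\|Tf_a\|_{2n}^{2n}\geq A\,(nR-n+1)^{1-n}\,\mu_a(\C_R)^n.
\]
Letting $a\to\infty$ and then $R\to1$ proves the claim. Thus ${\bf H}_{d,2n}=A^{1/(2n)}$, and this constant is not attained. For $d=1$ we have $A=(2\pi)^3/\sqrt3$ and $2n=6$, which gives the stated value.
\end{proof}

For $d=2$, the same proof recovers the value ${\bf H}_{2,4}=2^{3/4}\pi$ from \cite{Qu15}.

\section{Special cap}\label{sec:Cap}

From now on $(d,p)$ is as in Theorem \ref{Thm2}, and ${\bf H}={\bf H}_{d,p}$.

\begin{proposition}\label{Cap}
For every extremizing sequence $\{f_k\}$ there exist $R>1$, $\eta\in(0,1)$ and $L_k\in\L^+$ such that $\|\one_R\,(f_k\circ L_k)\|^2\geq\eta$ for all large $k$.
\end{proposition}

\begin{proof}
Fix an exponent $q>p$ for which \eqref{Ext} holds. As $2n<p<q$, H\"older's inequality gives $\|Tf_k\|_p\leq\|Tf_k\|_{2n}^\theta\,{\bf H}_{d,q}^{1-\theta}$ for some $\theta\in(0,1)$. Hence there is $\eta\in(0,1)$ such that $\|Tf_k\|_{2n}^{2n}\geq2\eta A$ for large $k$. Choose $R>1$ with $\phi(R)\leq\eta$, and let $L_k$ be given by Proposition \ref{KeyProp}. Then
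\[
2\eta\leq\int_{\H^d}\phi(\jp{y})\,|f_k\circ L_k|^2\,\d\sigma\leq\|\one_R\,(f_k\circ L_k)\|^2+\eta.\qedhere
\]
\end{proof}

\section{Concentration compactness}\label{sec:CC}

We recall the Br\'ezis--Lieb lemma \cite{BL83}: if $\{F_k\}$ is bounded in $L^p$ and $F_k\to F$ almost everywhere, then $\|F_k\|_p^p-\|F_k-F\|_p^p\to\|F\|_p^p$.

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $\{f_k\}$ be an extremizing sequence. After applying the Lorentz transformations of Proposition \ref{Cap}, we may assume that $\|\one_Rf_k\|^2\geq\eta$ for large $k$.

\smallskip
\noindent\emph{Step 1. A nonzero weak limit.}
Applying \eqref{Ext} to $(1-\one_R)f_k$, we find that
\[
\liminf_{k\to\infty}\|T(\one_Rf_k)\|_p\geq{\bf H}\big(1-\sqrt{1-\eta}\big)>0.
\]
On the other hand, the bound at the lower endpoint gives $\|T(\one_Rf_k)\|_p^p\leq A\,\|T(\one_Rf_k)\|_\infty^{p-2n}$. So there are $\gamma>0$ and points $z_k\in\R^{d+1}$ such that the modulated functions $g_k=e^{iz_k\cdot u}f_k$ satisfy
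\[
\Big|\int_{\C_R}g_k\,\d\sigma\Big|=|T(\one_Rf_k)(z_k)|\geq\gamma
\]
for large $k$. The sequence $\{g_k\}$ is still extremizing. Pass to a subsequence converging weakly to some $g$. Since $\one_R\in L^2(\H^d)$, we have $g\neq0$.

\smallskip
\noindent\emph{Step 2. Convergence almost everywhere.}
Put $h_k=g_k-g$, so that $h_k\rightharpoonup0$ and $\|h_k\|\leq2$. Fix $\rho>1$. By weak convergence, the functions $T(\one_\rho h_k)$ tend to $0$ pointwise, and they are bounded by $2\sigma(\C_\rho)^{1/2}$. For the remaining part of $h_k$, Plancherel's theorem in $x$ gives, for every $t$,
\[
\int_{\R^d}|T((1-\one_\rho)h_k)(x,t)|^2\,\d x=(2\pi)^d\int_{\{\jp{y}>\rho\}}\frac{|h_k|^2}{\jp{y}}\,\d\sigma\leq\frac{4(2\pi)^d}{\rho}.
\]
Letting $k\to\infty$ and then $\rho\to\infty$, we see that $Th_k\to0$ in $L^2_{\rm loc}(\R^{d+1})$. Along a further subsequence, $Tg_k\to Tg$ almost everywhere.

\smallskip
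\noindent\emph{Step 3. Strong convergence.}
Let $\alpha=\|g\|^2\in(0,1]$. Weak convergence implies that $\|h_k\|^2\to1-\alpha$. By the Br\'ezis--Lieb lemma and \eqref{Ext},
\[
{\bf H}^p=\|Tg\|_p^p+\lim_{k\to\infty}\|Th_k\|_p^p\leq{\bf H}^p\big(\alpha^{p/2}+(1-\alpha)^{p/2}\big).
\]
As $p>2$ and $\alpha>0$, this forces $\alpha=1$. Hence $g_k\to g$ in $L^2(\H^d)$, and $g$ is an extremizer.
\end{proof}

\end{document}
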